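# Two-Channel Kondo Lattice: Exact Exponents of the Incoherent Metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the paramagnetic metal of the infinite-dimensional two-channel Kondo lattice at low energies, for any band and filling, using the exact four-point function of the impurity fixed point. The residual scattering rate depends on neither the exchange coupling nor the filling. Self-consistency cancels the square-root singularity of the impurity and replaces it with two powers, both fixed by a single band parameter. On the hypercubic lattice the scattering rate is $0.433\,t^*$, and the resistivity approaches its limit as $T^{0.601}$, rather than as $T$ or $\sqrt T$. Away from half filling the thermopower varies as $T^{0.396}$. We also obtain the $\omega/T$ scaling function of the self energy and a universal amplitude ratio.

***Introduction.*** In Landau's Fermi liquid the electron scattering rate vanishes as $\omega^2+\pi^2T^2$, whatever the lattice and the interaction. A theory of a metal without quasiparticles should supply a law of the same precision. One of the simplest such metals arises when each spin in a lattice is overscreened by two conduction bands [1], a mechanism proposed for several heavy fermion compounds [2].

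Jarrell, Pang, Cox and Luk [3] simulated this model in infinite dimensions and found an incoherent metal with a finite residual resistivity. They fitted a resistivity exponent of $1.03$ and postulated ${\rm Im}\,\Sigma\sim-c+|\omega|$. They noted that another power might take over below $0.14\,T_0$, where $T_0$ is the lattice Kondo scale. Cox [4] had obtained the impurity exponent $1/2$ for a half-filled Lorentzian band, where self-consistency has no effect. Anders, Jarrell and Cox [5] observed that a $T$ matrix below the unitarity limit forces a finite self energy, and computed the resistivity in the non-crossing approximation. Later work has addressed ordered phases [6] and large-degeneracy expansions [7]. To our knowledge, the low-energy exponents of the self-consistent spin-1/2 problem have not been determined.

In this Letter we derive these exponents, together with the residual self energy and the scaling function. We take the existence of the metallic solution from Ref. [3] and the impurity fixed point from Refs. [8–10]. The results are asymptotically exact in the same sense as the conformal field theory of the impurity. No expansion in coupling or degeneracy is made.

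***Motivation.*** In a featureless bath, the self energy of a two-channel impurity has a $\sqrt\omega$ correction, caused by boundary operators of dimension $3/2$ [8]. On a lattice the bath is made of the other sites, so it would inherit this correction. But a $\sqrt\omega$ term in the bath scales exactly as those operators do, and it drives them resonantly to give $\sqrt\omega\,\ln\omega$. The impurity power law therefore cannot reproduce itself. To find the power that does, we need the response of the self energy to an arbitrary slow change of the bath.

***Model.*** The Hamiltonian is

$$
H=\sum_{\mathbf k,\ell,\sigma}(\epsilon_{\mathbf k}-\mu)\,c^\dagger_{\mathbf k\ell\sigma}c_{\mathbf k\ell\sigma}+J\sum_{\mathbf R,\ell}\mathbf S_{\mathbf R}\cdot\mathbf s_{\mathbf R\ell},\qquad J>0, \tag{1}
$$

where $\mathbf S_{\mathbf R}$ is a spin 1/2 and $\mathbf s_{\mathbf R\ell}$ is the conduction spin in channel $\ell=1,2$. Below, $i,j=1,\dots,4$ label spin and channel together.

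The bare density of states $D(\epsilon)$ is arbitrary, and $\langle\cdots\rangle_D$ denotes an average over it. The hypercubic lattice of Ref. [3] has hopping $t^*/2\sqrt d$ and $D=e^{-\epsilon^2}/\sqrt\pi$ in units with $t^*=1$. We consider the solution with no broken symmetry.

***Formalism.*** For $d\to\infty$ the self energy is that of one site coupled to a bath with hybridization $\Delta$ [11]. With $\zeta(i\omega)=i\omega+\mu-\Sigma(i\omega)$, the self-consistency condition is

$$
G=\Big\langle\frac1{\zeta-\epsilon}\Big\rangle_D=\frac1{\zeta-\Delta}. \tag{2}
$$

Our first input is that the solution is metallic, as found in Ref. [3]. Precisely, we assume that $\Delta(i\omega)$ has a finite limit $\Delta_0$ as $T,\omega\to0^+$, with $\gamma\equiv-{\rm Im}\,\Delta_0>0$.

The constant part of the bath can be represented by chiral fermions $\psi_j(x)$ coupled to the site at $x=0$. Their equation of motion gives $\psi_j(0^+)-\psi_j(0^-)=-i\sqrt{2\gamma}\,c_j$. In terms of the incoming and outgoing fields $a=\sqrt{2\pi}\,\psi(0^-)$ and $b=-\sqrt{2\pi}\,\psi(0^+)$,

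$$
c_j=-i\,(a_j+b_j)/\sqrt{4\pi\gamma}. \tag{3}
$$

In the coordinate $z=\tau-ix$, the field $a$ lies just above the real axis and $b$ just below it.

Our second input is the established low-energy theory of a two-channel impurity in a metallic bath [8–10]. At its fixed point, $a$ and $b$ are the two inequivalent spinor fields of one chiral $SO(8)_1$ theory [10]. We use the following consequences.

1. Each of $a$ and $b$ alone is a free fermion with propagator $\delta_{ij}/(z-w)$.
2. Correlators with an odd number of outgoing fields vanish.
3. The product of an outgoing field at $z$ and an incoming field at $w$ is $(z-w)^{-1/2}$ times a power series in $z-w$. The leading coefficient is a field of dimension 1/2. These fields form a spin triplet, a channel triplet and a pair of charge $\pm2$, so none is a neutral singlet.
4. Particle-hole asymmetry is exactly marginal and only multiplies $b$ by a phase. All other perturbations allowed by symmetry have dimension at least $3/2$.

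***Calculation.*** We begin at the Fermi level. Equation (3) and properties 1 and 2 give $G(\tau)=-1/(2\pi\gamma\tau)$, or $G(i0^+)=1/(2i\gamma)$. Equation (2) then yields

$$
\zeta_0\equiv\mu-\Sigma(i0^+)=\Delta_0+2i\gamma=\Delta_0^* . \tag{4}
$$

In particular ${\rm Im}\,\zeta_0=\gamma$. Define the pure phase

$$
s(\epsilon)=\frac{\zeta_0^*-\epsilon}{\zeta_0-\epsilon}=1-\frac{2i\gamma}{\zeta_0-\epsilon}.
$$

The first equality in Eq. (2) becomes

$$
\langle s\rangle_D=0 . \tag{5}
$$

This is the equation for the conformal barycenter of $D$. For any probability density it has exactly one solution $\zeta_0$ in the upper half plane [12].

Differentiating Eq. (2) gives the feedback of the lattice on the bath:

$$
\delta\Delta=g\,\delta\zeta,\qquad g=1-\frac{\langle(\zeta_0-\epsilon)^{-2}\rangle_D}{G^2}=-\langle s^2\rangle_D . \tag{6}
$$

Since $s^2$ is a nonconstant phase, $|g|<1$ for every band.

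Next we find the response of the site. Add $\sum_j\iint c_j^\dagger(\tau_3)\,\delta\Delta(\tau_{34})\,c_j(\tau_4)$ to the action, where $\tau_{34}=\tau_3-\tau_4$. To first order,

$$
(G\,\delta\Sigma\,G)(\tau_{12})=\iint d\tau_3\,d\tau_4\;\delta\Delta(\tau_{34})\;\frac14\sum_{ij}\langle c_i(1)c_i^\dagger(2)c_j^\dagger(3)c_j(4)\rangle_{\rm conn}. \tag{7}
$$

Insert Eq. (3). By properties 1 and 2, only the six terms with two outgoing fields have connected parts. Such correlators are known [9,10], but the contractions needed here have a short direct derivation. Consider

$$
W=\frac14\sum_{ij}\langle b_i(z_1)\,a_i^\dagger(z_2)\,b_j^\dagger(z_3)\,a_j(z_4)\rangle .
$$

As a function of $z_1$, $W$ has a pole $-1/(z_{13}z_{24})$ and square-root branch points at $z_2$ and $z_4$, and it decays as $1/z_1$. Hence $z_{13}\sqrt{z_{12}z_{14}}\,W$ is a polynomial in $z_1$ of degree at most one. It vanishes at $z_1=z_2$ by property 3, because $\sum_ib_ia_i^\dagger$ is a neutral singlet. The residue at $z_3$ then fixes it:

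$$
W=-\frac{r}{z_{13}z_{24}},\qquad r=\frac{\sqrt{z_{12}}\,\sqrt{z_{34}}}{\sqrt{z_{14}}\,\sqrt{z_{32}}} . \tag{8}
$$

The connected part has $r-1$ in place of $r$. It is regular at $z_{13}=0$ and at $z_{24}=0$, where $r=1$.

The other five terms are as follows.

- Outgoing fields at positions (2,4) give the complex conjugate of Eq. (8).
- Outgoing fields at (1,4) or (2,3) give zero. There is no pole, so the polynomial above is a constant, and property 3 makes it vanish.
- Outgoing fields at (1,2) or (3,4) give zero after integration over $\tau_3+\tau_4$. The connected correlator is analytic in a half plane of this variable and decays as its inverse square.

Set $t=\tau_{12}$, $u=\tau_{34}$, $p=(t+u)/2$, $q=(t-u)/2$ and $x=(\tau_{13}+\tau_{24})/2$. Then $\tau_{13}\tau_{24}=x^2-q^2$ and $r^2=tu/(p^2-x^2)$. On the branches of Eq. (8), $r$ is positive where $r^2>0$ and imaginary elsewhere. Since $G(i\omega)^2=-1/4\gamma^2$, Eq. (7) becomes

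$$
\delta\Sigma(t)=\frac1{2\pi^2}\int du\,K(t,u)\,\delta\Delta(u),\qquad K=\int dx\,\frac{{\rm Re}\,r-1}{x^2-q^2}. \tag{9}
$$

We evaluate the two parts of $K$ as principal values. The term $-1$ gives zero. For $tu>0$ we have $|q|<|p|$, and the remainder is proportional to

$$
{\rm P}\!\int_{-|p|}^{|p|}\frac{dx}{(x^2-q^2)\sqrt{p^2-x^2}}=0 .
$$

For $tu<0$ only $|x|>|p|$ contributes. The substitution $w=\sqrt{x^2-p^2}/|x|$ gives

$$
K=2\sqrt{|tu|}\;{\rm P}\!\int_0^1\frac{dw}{q^2w^2-|tu|}=\frac1{|q|}\ln\frac{|q|-\sqrt{|tu|}}{|q|+\sqrt{|tu|}} .
$$

Therefore $\delta\Sigma(\pm t)=-\int_0^\infty du\,L(t,u)\,\delta\Delta(\mp u)$ for $t>0$, with

$$
L(t,u)=\frac{2}{\pi^2}\,\frac1{t+u}\,\ln\left|\frac{\sqrt t+\sqrt u}{\sqrt t-\sqrt u}\right| . \tag{10}
$$

Powers are eigenfunctions of $L$, with eigenvalue

$$
m(\nu)=\int_0^\infty du\,L(1,u)\,u^\nu=\frac4{\pi^2}\int_0^\infty dv\,\frac{\cosh[(2\nu+1)v]}{\cosh v}\,\ln\coth\frac v2 . \tag{11}
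$$

The integral converges for $-3/2<{\rm Re}\,\nu<1/2$, and $m(-1-\nu)=m(\nu)$. The Fourier transform takes an even or odd power of degree $-1-\nu$ to one of degree $\nu$ with the same parity. The kernel thus has the same form in frequency:

$$
\delta\Sigma(i\omega)=-\int_0^\infty d\omega'\,L(\omega,\omega')\,\delta\Delta(i\omega')^*,\qquad\omega>0 . \tag{12}
$$

The standard integral $\int_0^\infty x^{2\nu-1}\ln|(1+x)/(1-x)|\,dx=(\pi/2\nu)\tan\pi\nu$ gives

$$
m(\nu)+m(\nu-1)=\frac{2\tan\pi\nu}{\pi\nu}, \tag{13}
$$

which continues $m$ to all $\nu$. It also provides two checks. First, it implies $m(0)=1$, so a constant $\delta\Delta$ produces $\delta\Sigma=-\delta\Delta^*$. This agrees with Eq. (4), which was obtained without the four-point function. Second, the first pole of $m$ at positive $\nu$ lies at the impurity exponent $1/2$.

We now close the self-consistency loop at $T=0$. Let $y(\omega)=\zeta(i\omega)-\zeta_0$, and choose a cutoff $\Lambda\ll T_0$ below which $y$ is small. The part of $\delta\Delta$ above $\Lambda$ acts at short times, so it only changes the coefficients of local boundary operators. By property 4, these contribute $\lambda\sqrt\omega$ to $y$, with $\lambda$ a nonuniversal complex number. Equations (6) and (12) give

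$$
y(\omega)=\lambda\sqrt\omega+g^*\!\int_0^\Lambda d\omega'\,L(\omega,\omega')\,y(\omega')^* . \tag{14}
$$

The omitted terms scale as $\omega$, $\sqrt\omega\,y$ and $y^2$, up to logarithms.

Write $g=|g|e^{i\phi}$ and $y=e^{-i\phi/2}(y_-+iy_+)$ with $y_\pm$ real, and decompose $\lambda$ in the same way. Equation (14) separates into

$$
y_\pm=\lambda_\pm\sqrt\omega\mp|g|\,Ly_\pm .
$$

Each equation has a unique bounded solution, because $L>0$, $m(0)=1$ and $|g|<1$.

These are Wiener–Hopf equations in $\ln\omega$. Measure $\omega$ in units of $\Lambda$ and let $Y_\pm(\nu)=\int_0^1\omega^{-\nu-1}y_\pm\,d\omega$. This is analytic for ${\rm Re}\,\nu<0$, and a term $\omega^\alpha$ in $y_\pm$ appears as a pole at $\nu=\alpha$. We obtain

$$
[1\pm|g|m(\nu)]\,Y_\pm=\frac{\lambda_\pm}{\frac12-\nu}\pm|g|\int_1^\infty d\omega\,\omega^{-\nu-1}(Ly_\pm)(\omega). \tag{15}
$$

The last integral is analytic for ${\rm Re}\,\nu>-3/2$, since $Ly_\pm$ decays as $\omega^{-3/2}$.

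By Eq. (11), $|m|\le1$ for $-1\le{\rm Re}\,\nu\le0$. We may therefore factor $1\pm|g|m(\nu)=N_\pm(\nu)N_\pm(-1-\nu)$, where $N_\pm$ is analytic and nonzero for ${\rm Re}\,\nu<0$ and tends to one at infinity there. Dividing Eq. (15) by $N_\pm(-1-\nu)$ and applying Liouville's theorem gives

$$
Y_\pm(\nu)=\frac{\lambda_\pm\,N_\pm(-1-\nu)}{N_\pm(-\frac32)\,(\frac12-\nu)\,[1\pm|g|m(\nu)]} . \tag{16}
$$

For any $g\neq0$, the pole of $m$ cancels the factor $\frac12-\nu$, so **the self energy has no $\sqrt\omega$ term**. The powers that appear are the zeros of $1\pm|g|m$. Their amplitudes vanish only if $\lambda_\pm$ does.

It remains to count these zeros in the strip $0\le{\rm Re}\,\nu\le1$. Equation (13) and the symmetry of $m$ give, for real $\eta$,

$$
{\rm Re}\,m(i\eta)=\frac{\tanh\pi\eta}{\pi\eta},\qquad{\rm Re}\,m(1+i\eta)=\frac{\eta^2-1}{\eta^2+1}\,\frac{\tanh\pi\eta}{\pi\eta}.
$$

Thus $1\pm|g|m$ has positive real part on both edges of the strip, and it tends to one at large $|{\rm Im}\,\nu|$. By the argument principle it has as many zeros as poles in the strip, namely one. That zero is real: $m$ runs from $1$ to $+\infty$ on $(0,\frac12)$, and from $-\infty$ to $-1$ on $(\frac12,1)$.

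For $T>0$ we borrow the Casimir method used for the Sachdev–Ye–Kitaev model [13], where exponents also follow from the eigenvalues of a conformal kernel. Put $\theta=2\pi T\tau$ and write a perturbation as $F(\theta)/\sin(\theta/2)$. The kernel in Eq. (7) is conformally covariant. It therefore commutes with the Casimir operator $4\sin^2(\theta/2)\,\partial_\theta^2$ acting on $F$. It also commutes with $\theta\to2\pi-\theta$. Its eigenfunctions are thus the even and odd solutions of

$$
4\sin^2(\theta/2)\,F''=\nu(\nu+1)F .
$$

The eigenvalues can be read off at short times, where $T$ drops out, so they are those found above.

Let $\Phi_\nu(n)$ be the Fourier coefficient of $F/\sin(\theta/2)$ at $\omega_n=(2n+1)\pi T$. For $-1<\nu<0$, two integrations by parts give

$$
(n+1)^2[\Phi_\nu(n+1)-\Phi_\nu(n)]-n^2[\Phi_\nu(n)-\Phi_\nu(n-1)]=\nu(\nu+1)\,\Phi_\nu(n).
$$

For $n\ge0$ the solution is unique up to a factor. Substituting $\Phi_\nu=\sum_kd_k\binom nk$ yields $(k+1)^2d_{k+1}=(\nu-k)(\nu+k+1)d_k$, so

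$$
\Phi_\nu(n)={}_3F_2(-n,-\nu,1+\nu;\,1,1;\,1), \tag{17}
$$

which we continue in $\nu$. The generating function is $\sum_n\Phi_\nu(n)w^n=(1-w)^\nu\,{}_2F_1(1+\nu,1+\nu;1;w)$. Its singularity at $w=1$ shows that $\Phi_\nu\simeq n^\nu\,\Gamma(1+2\nu)/\Gamma(1+\nu)^3$ at large $n$, for $\nu>-1/2$.

Matching to Eq. (16) in the range $T\ll\omega_n\ll\Lambda$ fixes the thermal amplitudes. No decaying homogeneous solution can be added, because $|gm|<1$ on the line ${\rm Re}\,\nu=-1/2$.

***Results.*** For $\omega,T\ll T_0$ the retarded self energy is

$$
\Sigma(\omega,T)=\mu-\zeta_0-e^{-i\phi/2}\big[A_-\mathcal F_{\alpha_-}+iA_+\mathcal F_{\alpha_+}\big]+\cdots, \tag{18}
$$

with the scaling function

$$
\mathcal F_\alpha(\omega,T)=\frac{\Gamma(1+\alpha)^3}{\Gamma(1+2\alpha)}\,(2\pi T)^\alpha\;{}_3F_2\!\Big(\frac12+\frac{i\omega}{2\pi T},-\alpha,1+\alpha;\,1,1;\,1\Big). \tag{19}
$$

At $T=0$ this reduces to $(-i\omega)^\alpha$. The same family of functions, at different exponents, describes the single impurity [8]. Here the exponents are the unique solutions of

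$$
\boxed{\,m(\alpha_\pm)=\mp\frac1{|g|},\qquad 0<\alpha_-<\tfrac12<\alpha_+<1\,} \tag{20}
$$

The coupling and the filling enter $\mu-\Sigma$ only through the real amplitudes $A_\pm$. The omitted terms are of order $E^{2\alpha_-}$ with $E=\max(|\omega|,T)$, or of order $E$ when symmetry forces $y_-=0$, up to logarithms. Both exponents are positive, so the incoherent metal is stable against small symmetric perturbations of the bath for every band.

For a symmetric band, the uniqueness of $\zeta_0$ implies $\zeta_0=i\gamma$. Hence ${\rm Re}\,\Sigma(0)=\mu$, and the spectral function at the Fermi level is the same at every filling. This agrees with the weak filling dependence reported in Ref. [3].

For the hypercubic lattice $dG/d\zeta=2-2\zeta G$, and Eqs. (5) and (6) become

$$
\sqrt\pi\,\gamma\,e^{\gamma^2}{\rm erfc}\,\gamma=\tfrac12,\qquad g=1-4\gamma^2 . \tag{21}
$$

For the Bethe lattice with half bandwidth $2t_B$, the relation $\Delta=t_B^2G$ gives $\gamma=t_B/\sqrt2$ and $g=1/3$. Equation (20) can be solved by hand from Eq. (13) and the expansion of Eq. (11),

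$$
m(-\tfrac12+\delta)=0.74245+0.764\,\delta^2+0.80\,\delta^4+\cdots .
$$

| Band | $\gamma=-{\rm Im}\,\Sigma(0)$ | $g$ | $\alpha_-$ | $\alpha_+$ |
|---|---|---|---|---|
| Lorentzian | half width | 0 | 1/2 | 1/2 |
| Hypercubic | $0.4328\,t^*$ | 0.2509 | 0.396 | 0.601 |
| Bethe | $t_B/\sqrt2$ | 1/3 | 0.360 | 0.634 |

The first row recovers the result of Cox [4]. It is a degenerate case, since $\alpha_\pm\simeq\frac12\pm4|g|/\pi^2$ at small $g$.

We now specialize to the hypercubic lattice, where $\phi=0$. The density of states at the Fermi level is $1/2\pi\gamma=0.368$ per spin and channel, compared with the bare value $0.564$. At half filling, particle-hole symmetry requires $A_-=0$, and

$$
\Sigma(\omega,0)\simeq-i\gamma-\gamma C|\omega|^{\alpha_+}\Big[i+\tan\frac{\pi\alpha_+}2\,{\rm sgn}\,\omega\Big],\qquad C=\frac{A_+}\gamma\cos\frac{\pi\alpha_+}2 . \tag{22}
$$

This replaces the form postulated in Ref. [3]. The peak in the scattering rate seen there corresponds to $C<0$. Equation (22) then gives ${\rm Re}\,\Sigma$ a positive slope, as was also seen, and shows that this slope diverges as $\omega\to0$.

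Vertex corrections to the conductivity vanish in infinite dimensions [11]. With unit lattice spacing and $f$ the Fermi function,

$$
\sigma=\frac{2e^2}{\pi\hbar d}\int d\omega\,\Big(-\frac{\partial f}{\partial\omega}\Big)I(\zeta),\qquad I=\Big\langle\Big({\rm Im}\frac1{\zeta-\epsilon}\Big)^2\Big\rangle_D=\frac12\Big[{\rm Re}\frac{dG}{d\zeta}-\frac{{\rm Im}\,G}{{\rm Im}\,\zeta}\Big].
$$

At $\zeta_0$ we have $I=(1+2\gamma^2)/4\gamma^2$. The residual resistivity is therefore

$$
\rho(0)=0.856\,\hbar d/e^2, \tag{23}
$$

independent of $J$ and of the filling. To first order about $\zeta_0$,

$$
\frac{\delta I}{I}=-\kappa\,\frac{{\rm Im}\,\delta\zeta}{\gamma},\qquad\kappa=\frac{1+4\gamma^2-4\gamma^4}{1+2\gamma^2}=1.170 .
$$

The thermal averages can be done in closed form. With $x=\omega/2\pi T$ the weight is $\frac\pi2\,{\rm sech}^2\pi x$, whose Fourier transform gives $\langle(1-w)^{-1/2-ix}\rangle_T=-w^{-1}\ln(1-w)$. The rising factorials in Eq. (19) thus average to $\langle(\frac12+ix)_k\rangle_T=k!/(k+1)$. Using Gauss's sum and $ix(\frac12+ix)_k=(\frac12+ix)_{k+1}-(k+\frac12)(\frac12+ix)_k$, we find

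$$
\langle\Phi_\alpha\rangle_T=\frac{1}{\Gamma(1-\alpha)\Gamma(2+\alpha)},\qquad\langle ix\,\Phi_\alpha\rangle_T=\frac{\sin\pi\alpha}{2\pi(1-\alpha)(2+\alpha)} . \tag{24}
$$

The $A_-$ part of ${\rm Im}\,\delta\zeta$ is odd in $\omega$. It reaches the resistivity only in second order, as $T^{2\alpha_-}=T^{0.79}$. At any filling, therefore,

$$
\rho(T)\simeq\rho(0)\,[1+BT^{\alpha_+}],\qquad\alpha_+=0.601 . \tag{25}
$$

The coefficient $B$ is tied to the even part of the zero-temperature scattering rate by a universal ratio,

$$
\frac BC=\frac{\kappa\,(2\pi)^{\alpha_+}\,\Gamma(1+\alpha_+)^2}{(1+\alpha_+)\,\Gamma(1+2\alpha_+)\,\Gamma(1-\alpha_+)\cos(\pi\alpha_+/2)}=1.22 . \tag{26}
$$

The thermopower is proportional to $\langle xI\rangle_T/\langle I\rangle_T$ [11], which selects the odd part. By the second average in Eq. (24), it varies as $A_-T^{0.396}$ away from half filling.

The nearly linear resistivity of Ref. [3] is thus a crossover. At half filling the first correction to Eq. (25) is smaller than the leading term only by a factor of order $(T/T_0)^{0.40}$. That factor is still about $0.46$ at the lowest temperature simulated. A calculation at lower temperatures could test Eqs. (21), (23), (25) and (26) without fitting $\rho(0)$.

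These results describe the symmetric solution, and they leave the amplitudes $A_\pm$ undetermined. The unfrustrated model develops magnetic, channel or superconducting order [6]. Where it does, our power laws are observable only if the ordering temperature lies well below $T_0$.

Finally, we comment on materials. The derivation applies to any lattice whose sites have the same symmetry and flow to the same fixed point, which includes the quadrupolar models proposed for UBe$_{13}$ [2] and for praseodymium compounds [7]. PrV$_2$Al$_{20}$ and PrIr$_2$Zn$_{20}$ show roughly square-root resistivities above their ordering temperatures [14]. Equation (20) shows that even a purely local theory does not require the exponent $1/2$ in a concentrated system. The exponent depends on the band, and for an asymmetric band the smaller power $\alpha_-$ will in general enter the resistivity. Intersite corrections in three dimensions [7] lie outside our treatment and would have to be included in a quantitative comparison.
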